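# IRREDUCIBILITY THEOREMS FOR SUBSTITUTIONS IN THREE OR MORE SEPARATED VARIABLES

Claude

*Autonomous unpublished manuscript*

Let $F(x_1,\dots,x_n)$ be an irreducible complex polynomial. For which nonconstant polynomials, or rational functions, $f_1,\dots,f_n$ is $F\bigl(f_1(y_1),\dots,f_n(y_n)\bigr)$ reducible, and how many factors can it have? Questions of this kind were raised by Davenport, Lewis and Schinzel ([DLS], [DS]; see also [F1], [S]).

The answers known to me restrict either $F$ or the $f_i$. For $F=x_1+x_2+x_3$, the result is always irreducible: this is due to Ehrenfeucht and Pełczyński for polynomials (see [S]), and to Fried for rational functions ([F2]). For monomials $f_i$, Ritt and Gourin proved that, if $F$ is not a binomial, finitely many substitutions account for all factorizations ([R], [G]). Analogues for isogenies of algebraic groups are studied in [Z]. We treat here arbitrary $F$ and arbitrary $f_i$, as soon as $n\ge3$.

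The first part gives a bound that depends only on the partial degrees $d_1,\dots,d_n$ of $F$, which we assume positive. By Theorem 3.2, *the number of factors is at most $2\max_{i\ne j}d_id_j$ for every substitution, unless the hypersurface $F=0$ has a local equation $\varphi_1(x_1)+\dots+\varphi_n(x_n)=0$, where the $\varphi_i$ are algebraic functions with values in the multiplicative group or in an elliptic curve.* The bound is optimal up to the factor $2$. It holds for arbitrary coverings of arbitrary curves, and so yields a Lefschetz theorem with no assumption on singularities (Corollary 3.4).

In the second part we determine exactly when the number of factors is unbounded (Theorem 5.1). For polynomial substitutions, *this happens if and only if $F=0$ has a parametrization $x_i=u_i(t_i)$, $t_1^{a_1}\cdots t_n^{a_n}=b$, in which each $u_i$ is a polynomial in $t_i$ or in $t_i+t_i^{-1}$. For every other $F$, finitely many substitutions account for all factorizations.* For rational substitutions, elliptic parametrizations also occur. In all cases, the minimal substitutions that make $F$ reducible come from powers, Chebyshev polynomials or Lattès maps, apart from finitely many that depend on $F$. We prove nothing for $n=2$.

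The bound comes from intersecting two parallel slices of one component in a Galois covering. A single general intersection point produces a whole orbit of them, while the Hodge index theorem limits their number. The use of that theorem to bound the degree of a covering goes back to Nori ([N]). When the slices do not cross, a group law appears. The exceptional hypersurfaces are those that occur in the combinatorial theorem of Elekes and Szabó ([ES]), although we construct the group directly. The second part rests on a Riemann–Hurwitz count, of a kind familiar from the study of fibre products of genus zero (see [P]).

**Notation and conventions**

We work over $\mathbf C$, and always assume $n\ge3$. Let $S_1,\dots,S_n$ be smooth connected projective curves, with function fields $k_i$. Let $X\subset S_1\times\dots\times S_n$ be an irreducible hypersurface, with function field $K$. We write $d_i$ for the degree of the projection of $X$ that forgets the $i$-th factor. We assume that *all the $d_i$ are positive*, so that any $n-1$ of the fields $k_i$ are algebraically independent in $K$. We set $D=\max_{i\neq j}d_id_j$.

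Let $\Omega$ be an algebraic closure of $K$, and $\bar k_i$ the algebraic closure of $k_i$ in $\Omega$. Put
$$G_i=\operatorname{Gal}(\bar k_i/k_i),\qquad G=G_1\times\dots\times G_n,$$
and let $\Gamma$ be the image of $\operatorname{Gal}(\Omega/K)$ in $G$. It is a closed subgroup.

Consider finite coverings $C_i\to S_i$, corresponding to fields $L_i\subset\bar k_i$ and to open subgroups $H_i\subset G_i$, and put $H=\prod H_i$. The inverse image of $X$ in $\prod C_i$ is a reduced divisor, all of whose components dominate $X$. Its geometric generic fibre over $X$ is $G/H$. Therefore *its components correspond to the double cosets $\Gamma\backslash G/H$*. The supremum of their number over all coverings is $[G:\Gamma]$, and Galois coverings suffice to compute it.

## I. HYPERSURFACES IN PRODUCTS OF CURVES

### 1. Hypersurfaces defined by a group law

Call a point $s\in S_i$ *ordinary* if the fibre $X_s$ of $X\to S_i$ is reduced and each of its components dominates every $S_j$, $j\ne i$. All but finitely many points are ordinary. Indeed, the general fibre is reduced, and $X$ is not the inverse image of a curve in $S_i\times S_j$.

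LEMMA 1.1.– *The group $\Gamma$ contains every inertia subgroup of $G_i$ above an ordinary point $s$.*

**Proof.** Put $K_i=K\cap\bar k_i$. By Stein factorization, the normalization of $X$ maps onto the curve with function field $K_i$. Let $s'$ be a point of that curve above $s$, and $Z$ a component of the fibre above $s'$. Extend the valuation $\operatorname{ord}_Z$ to a valuation $v$ of $\Omega$, with inertia group $I_v$.

For $j\ne i$, the valuation $v$ is trivial on $k_j$, hence on $\bar k_j$. Thus $I_v$ acts trivially on $\bar k_j$. Since $X_s$ is reduced, a uniformizer at $s$ is also a uniformizer along $Z$. The group $I_v$ and the inertia group of $v|_{\bar k_i}$ in $G_i$ are both identified with $\widehat{\mathbf Z}(1)$ by their action on the roots of this uniformizer. So the first maps onto the second, which therefore lies in $\Gamma\cap G_i$.

The projection of $\Gamma$ to $G_i$ is $\operatorname{Gal}(\bar k_i/K_i)$. It normalizes $\Gamma\cap G_i$ and permutes transitively the places of $\bar k_i$ above $s'$. As $s'$ was arbitrary, the lemma follows. ∎

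Let $B$ be $\mathbf G_a$, $\mathbf G_m$ or an elliptic curve, with its law written additively. We say that $X$ is of *additive*, *multiplicative* or *elliptic type* if there are nonconstant points $\varphi_i\in B(\bar k_i)$ such that
$$\varphi_1+\dots+\varphi_n=0\quad\text{in }B(\Omega).\tag{1}$$

Assume (1). Let $T=\varprojlim B[m]$ be the étale fundamental group of $B$, and put
$$U_i=\operatorname{Gal}\bigl(\bar k_i/k_i(\varphi_i)\bigr),\qquad U=\prod U_i.$$
The action on the division points of $\varphi_i$ defines a homomorphism $\kappa_i:U_i\to T$, which sends open subgroups to open subgroups. Let $\kappa:U\to T$ be the sum of the $\kappa_i$.

The next statement is essentially known: see [F2] for the additive case, and [DPS], [L] for topological versions of the elliptic case.

PROPOSITION 1.2.– *One has $\Gamma\cap U=\ker\kappa$.*

**Proof.** Let $\bar B$ be the smooth completion of $B$, and $X^0\subset\bar B^n$ the closure of $\{b_1+\dots+b_n=0\}$. Its function field is $\mathbf C(\varphi_1,\dots,\varphi_n)\subset\Omega$. The associated groups are $G_i^0=\operatorname{Gal}(\bar k_i/\mathbf C(\varphi_i))$ and $\Gamma^0\subset\prod G_i^0$. An automorphism of $\Omega$ that induces an element of $U$ fixes all the $k_i$ and all the $\varphi_i$. Hence $\Gamma\cap U=\Gamma^0\cap U$.

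Since $n\ge3$, every point of $B$ is ordinary for $X^0$. By Lemma 1.1, $\Gamma^0$ contains the kernel of $\prod G_i^0\to T^n$. Its image in $T^n$ is the image of the étale fundamental group of $\{\sum b_i=0\}\simeq B^{n-1}$, which is the subgroup of elements with sum zero. ∎

COROLLARY 1.3.– *If $X$ is of multiplicative or elliptic type, then $[G:\Gamma]$ is infinite. If $X$ is of additive type, then $[G:\Gamma]\le d_id_j$ for all $i\ne j$.*

**Proof.** In the first two cases, $\kappa(U)$ is infinite. In the additive case $T=0$, so $U\subset\Gamma$.

Let $\Gamma^{(j)}$ be the projection of $\Gamma$ to $\prod_{l\ne j}G_l$. The fields $k_l$, $l\ne j$, are independent, and $K$ has degree $d_j$ over their compositum. So $\Gamma^{(j)}$ has index at most $d_j$. In particular,
$$[G:\Gamma]\le d_1\,[G_1:\Gamma\cap G_1]\le d_1\,[G_1:U_1].$$

If $\sigma\in\Gamma\cap(G_1\times G_2)$, then (1) shows that $\sigma\varphi_1-\varphi_1=\varphi_2-\sigma\varphi_2$ lies in $\bar k_1\cap\bar k_2=\mathbf C$. This constant vanishes, because $\varphi_1$ has finitely many conjugates. Thus $\Gamma^{(2)}\cap G_1\subset U_1$, and $[G_1:U_1]\le d_2$. The same argument applies to any pair of indices. ∎

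### 2. Intersections of parallel slices

Choose nonconstant functions $x_i\in k_i$. On $X$, their differentials satisfy a relation $\sum a_i\,dx_i=0$, unique up to a factor, in which no $a_i$ vanishes. We call the functions $s_{ij}=a_i/a_j\in K$ the *slopes* of $X$. The following proposition is the main step.

PROPOSITION 2.1.– *Let $C_i\to S_i$ be Galois coverings, with function fields $L_i\subset\bar k_i$. Let $N$ be the number of components of the inverse image of $X$. If $N>2d_1d_2$, then $s_{12}\in L_1L_2$.*

**Proof.** Let $A_i$ be the group of the $i$-th covering. The group $A=\prod A_i$ permutes the $N$ components transitively. Let $Y$ be the component determined by the inclusions $L_i\subset\Omega$. Its function field is $L_1\cdots L_n$. Its stabilizer has index $N$ in $A$, and therefore meets $A_1\times A_2$ in a subgroup $\Sigma$ with
$$|\Sigma|\ge |A_1||A_2|/N.\tag{2}$$

For $t$ general in $P=C_3\times\dots\times C_n$, let $Y_t$ be the divisor cut by $Y$ on $C_1\times C_2\times\{t\}$. We view it as a divisor on $C_1\times C_2$; it is stable under $\Sigma$. The $N$ components have the same degrees on the two rulings of $C_1\times C_2$. By the projection formula, these degrees are $d_1|A_1|/N$ and $d_2|A_2|/N$. The divisors $Y_t$ are numerically equivalent, so the Castelnuovo–Severi inequality ([H], V, Ex. 1.9) gives
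$$Y_t\cdot Y_{t'}=Y_t^2\le 2\,d_1d_2\,|A_1||A_2|/N^2.\tag{3}$$

No curve $Z$ lies in all the $Y_t$, since otherwise $Y=Z\times P$ and $d_3=0$. Hence $Y_t\cap Y_{t'}$ is finite for general $(t,t')$.

Suppose now that $s_{12}\notin L_1L_2$. Choose a smooth dense open subset $Y^\circ\subset Y$ at whose points the coverings are étale, each $x_i$ is a local coordinate on $C_i$, and the slopes are finite and nonzero. The projection $Y^\circ\to C_1\times C_2$ is dominant. In characteristic zero, a function constant on its fibres belongs to $L_1L_2$. So there are two points $(c,t_0)$ and $(c,t'_0)$ of $Y^\circ$ at which $s_{12}$ takes different values.

The corresponding slices cross transversally at $c$. By the implicit function theorem, for every $(t,t')$ near $(t_0,t_0')$, the curves $Y_t$ and $Y_{t'}$ meet at a point near $c$. This point has trivial stabilizer in $A_1\times A_2$, and its $\Sigma$-orbit lies in $Y_t\cap Y_{t'}$. Taking $(t,t')$ general, we obtain $|\Sigma|\le Y_t\cdot Y_{t'}$. By (2) and (3), $N\le2d_1d_2$. ∎

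### 3. A uniform bound

LEMMA 3.1.– *Suppose that there are finite extensions $L_i\subset\bar k_i$ of $k_i$ such that $s_{ij}\in L_iL_j$ for all $i\ne j$. Then $X$ is of additive, multiplicative or elliptic type.*

**Proof.** *Assume first $n=3$.* Put $M=L_1L_2L_3$. We may replace each $L_i$ by $M\cap\bar k_i$, which does not change $M$.

Let $\partial$ be the derivation of $M$ with $\partial x_1=1$ and $\partial x_3=0$. Its field of constants is $L_3$. Since $\partial x_2=-s_{12}$, it preserves $L_1L_2$. Let $a\in L_3$, and apply $\partial$ to its minimal equation over $L_1L_2$. By minimality, the coefficients are constants, so they lie in
$$E_3=L_3\cap L_1L_2.$$
Thus $L_3$ is finite over $E_3$. Taking for $a$ a primitive element, we see that $L_3$ and $L_1L_2$ are linearly disjoint over $E_3$. Define $E_1$ and $E_2$ in the same way; they have the corresponding properties.

Linear disjointness of $L_1$ and $L_2L_3$ over $E_1$ gives $L_1L_2\cap L_2L_3=E_1L_2$. Likewise, $L_1L_2\cap L_1L_3=L_1E_2$. As $L_1$ and $L_2$ are independent, we get
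$$E_3\subset E_1L_2\cap L_1E_2=E_1E_2.$$
By symmetry, $E_1E_2=E_1E_3=E_2E_3$.

Let $B_i$ be the smooth projective curve with function field $E_i$. We have obtained a surface in $B_1\times B_2\times B_3$ that projects birationally onto each product of two factors. Its general slices are the graphs of infinitely many isomorphisms between two of the $B_i$. The three curves therefore have the same genus, which is $0$ or $1$.

In genus $1$, the surface is the graph of a rational map $B_1\times B_2\dashrightarrow B_3$. Such a map is a homomorphism followed by a translation, so $X$ is of elliptic type.

In genus $0$, the surface has an irreducible trilinear equation. This equation identifies $B_3$ with a line in $\mathbf P(\operatorname{End}\mathbf C^2)$ containing an invertible matrix. In suitable coordinates, the line is spanned by the identity and by either $\operatorname{diag}(1,0)$ or a nilpotent Jordan block. The equation becomes $b_2=b_3b_1$ or $b_2=b_1+b_3$, so $X$ is of multiplicative or additive type.

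*Assume now $n\ge4$.* Let $C_i$ be the curve of $L_i$, and $Y\subset\prod C_i$ the hypersurface with function field $L_1\cdots L_n$. Any three of the $L_i$ are independent, so $s_{ij}s_{jl}=s_{il}$ is an identity on $C_i\times C_j\times C_l$.

For $j\ge2$, let $\alpha_j\in L_j$ be the restriction of $s_{j1}$ to $C_j\times\{c_1\}$, where $c_1$ is a fixed general point of $C_1$. Then $s_{jl}=\alpha_j/\alpha_l$ for $j,l\geq 2$. Moreover, $\alpha_1=s_{12}\alpha_2=s_{13}\alpha_3$ lies in $L_1L_2\cap L_1L_3=L_1$. The nonzero rational forms $\omega_i=\alpha_i\,dx_i$ on the curves $C_i$ therefore satisfy
$$\omega_1+\dots+\omega_n=0\quad\text{on }Y.$$

We work in a small neighbourhood of a general point of $Y$. Fixing $c_4,\dots,c_n$ gives a piece of an algebraic surface in $C_1\times C_2\times C_3$ with slopes $\alpha_i/\alpha_j$. By the first case, near a general point of this piece there are nonconstant algebraic germs $\varphi_1(c_1),\varphi_2(c_2),\varphi_3(c_3)$, with values in a group $B$, whose sum vanishes on the surface.

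Let $\omega$ be a nonzero invariant form on $B$. On the surface, the relations $\sum_{i\le3}\varphi_i^*\omega=0$ and $\sum_{i\le3}\omega_i=0$ are proportional. The factor of proportionality is a function of $c_1$ alone and also of $c_2$ alone, hence is constant. We may thus assume $\varphi_i^*\omega=\omega_i$ for $i\le3$.

For $j\ge4$, fix all coordinates except $c_1$ and $c_j$. Then $c_1$ becomes an algebraic function of $c_j$, and the germ $\varphi_j(c_j)=-\varphi_1(c_1(c_j))$ satisfies $\varphi_j^*\omega=\omega_j$. Consequently $\varphi_1+\dots+\varphi_n$ is constant on the germ of $Y$. Absorbing the constant into $\varphi_1$, and embedding the field of algebraic germs into $\Omega$ over $K$, we obtain (1). ∎

THEOREM 3.2.– *If $X$ is neither of multiplicative nor of elliptic type, then $[G:\Gamma]\le2D$. Equivalently, for all finite coverings $C_i\to S_i$, the inverse image of $X$ in $C_1\times\dots\times C_n$ has at most $2D$ irreducible components.*

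**Proof.** Otherwise, some Galois coverings give more than $2D$ components. Proposition 2.1 then applies to every pair of indices. By Lemma 3.1, $X$ is of additive type, and this contradicts Corollary 1.3. ∎

*Example* 3.3.– Let $X\subset(\mathbf P^1)^n$ be the image of the hypersurface $y_1+y_2+y_3\cdots y_n=0$ under $x_i=y_i^e$. Its inverse image consists of the $e^2$ hypersurfaces
$$y_1+\zeta y_2+\zeta'y_3\cdots y_n=0,\qquad \zeta^e=\zeta'^e=1.$$
Hence all the $d_i$ equal $e$, and $[G:\Gamma]\ge D$.

This $X$ satisfies the hypothesis of the theorem. For $n=3$, it is of additive type, which excludes the other two types by Corollary 1.3. For $n\ge4$, the slope $s_{13}$ is transcendental over $k_1k_3$, which is incompatible with (1).

Delzant and Gromov asked which subgroups of a product of surface groups come from subvarieties of a product of curves ([DG]). Llosa Isenrich answered this for smooth hypersurfaces ([L]). The theorem gives the following constraint for arbitrary singularities.

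COROLLARY 3.4.– *Suppose that $X$ is neither of multiplicative nor of elliptic type. Let $S_i^\circ\subset S_i$ be dense Zariski open subsets, and $X^\circ$ a smooth dense Zariski open subset of $X\cap\prod S_i^\circ$. Then the image of $\pi_1(X^\circ)$ in $\prod\pi_1(S_i^\circ)$ has index at most $2D$.*

**Proof.** The closure of this image in the profinite completion is the image of $\Gamma$, so it has index at most $2D$. The maps $X^\circ\to S_i^\circ\times S_j^\circ$ are dominant, so the image of $\pi_1(X^\circ)$ in each product of two factors has finite index. A subgroup of a product of finitely presented groups with this property is closed in the profinite topology ([BHMS], Theorem A). ∎

## II. RATIONAL AND POLYNOMIAL SUBSTITUTIONS

In this part $S_i=\mathbf P^1$ and $k_i=\mathbf C(x_i)$, and $X$ is defined by an irreducible polynomial $F$ involving all $n$ variables.

A *substitution* is an $n$-tuple $f=(f_i)$ of nonconstant rational functions. We write $F(f)$ for the pull-back of the multihomogeneous form of $F$, and $\nu(f)$ for the number of its irreducible factors. For polynomial $f_i$, this is the number of irreducible factors of $F(f_1(y_1),\dots,f_n(y_n))$.

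We say that $g$ *divides* $f$ if $f_i=g_i\circ h_i$ for some substitution $h$. Then $\nu(g)\le\nu(f)$. Equality means that the irreducible factors of $F(f)$ are obtained by substituting $h$ into those of $F(g)$. By Lüroth's theorem, subgroups of the $G_i$ containing the $H_i$ define a divisor of $f$. It can be chosen polynomial if $f$ is polynomial.

A hypersurface of multiplicative or elliptic type splits into arbitrarily many components in suitable coverings. We must decide when those coverings can have genus zero.

### 4. Dividing an algebraic function

Let $B''\to B_0$ be an isogeny of multiplicative groups or of elliptic curves. Suppose that a finite group $A$ acts faithfully and compatibly on both curves, with rational quotients. We call the induced rational function $B''/A\to B_0/A$ a *quotient of an isogeny*. Up to Möbius transformations, it is a power or a Chebyshev polynomial in the multiplicative case. In the elliptic case, it is a Lattès map between possibly different elliptic curves.

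LEMMA 4.1.– *Let $k=\mathbf C(x)$, let $B$ be $\mathbf G_m$ or an elliptic curve, and let $\varphi\in B(\bar k)$ be nonconstant. There is a constant $c$ with the following property. Let $L=\mathbf C(y)\subset\bar k$, with $x=f(y)$. Suppose that $\varphi=\psi(\varphi')$, where $\psi:B'\to B$ is an isogeny of degree $m>c$ and $\varphi'\in B'(L(\varphi))$. Then:*

a) *there are an isogeny $\psi_0:B_0\to B$, a point $t\in B_0(\bar k)$ and a rational function $u$ on $B_0$ such that $x=u(t)$ and $\varphi-\psi_0(t)$ is constant;*

b) *if $B$ is elliptic, one can choose $u$ invariant under a nontrivial group automorphism of $B_0$; if $f$ is a polynomial, then $B=\mathbf G_m$ and one can choose $u$ in $\mathbf C[t]$ or in $\mathbf C[t+t^{-1}]$;*

c) *one has $f=v\circ\ell\circ h$, where $\deg v\le c$, the function $\ell$ is a quotient of an isogeny, and $\varphi'$ is defined over $\mathbf C(h(y),\varphi)$.*

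**Proof.** Let $L_0$ be the intersection of $L$ with the Galois closure of $k(\varphi)/k$. There are finitely many possibilities for $L_0$, so we may regard it as fixed. Let $M$ be the Galois closure of $L_0(\varphi)/L_0$, with group $A$. Then $L$ and $M$ are linearly disjoint over $L_0$, and $A=\operatorname{Gal}(LM/L)$.

Denote by $R,P,C,Z$ the smooth projective curves with function fields $L_0,L,M,LM$. The first two are rational, and $Z$ is the normalization of $P\times_RC$. Let $e$ be the common degree of $p:P\to R$ and $Z\to C$.

If $\chi\in B(M)$ is nonconstant and $\psi(w)=\chi$, then $[\mathbf C(w):\mathbf C(\chi)]=m$. Therefore
$$[M(w):M]\ge m/\deg\chi.\tag{4}$$
In particular, $e\ge m/\deg\varphi$. Below, implied constants depend only on $\varphi$.

Let $\Delta\subset R$ be the image of the zeros and poles of $\varphi$; it is empty if $B$ is elliptic. Let $C^\circ$ be the inverse image of $R\smallsetminus\Delta$ in $C$. For $r\notin\Delta$, let $a_r$ be the ramification index of $C\to R$ above $r$. We claim that
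$$\#p^{-1}(r)=O(e/m)\quad(r\in\Delta),\qquad \#p^{-1}(r)\le e/a_r+O(e/m)\quad(r\notin\Delta).\tag{5}$$
For any point $q\in C$ above $r$, the fibre $Z_q$ maps onto $p^{-1}(r)$.

If $r\in\Delta$, take for $q$ a zero or a pole of $\varphi$. Since $\varphi$ is an $m$-th power on $Z$, each point of $Z_q$ has ramification index at least $m/\deg\varphi$ over $C$. This proves the first estimate.

If $r\notin\Delta$, the stabilizer $A_q$ has order $a_r$, and the map $Z_q\to p^{-1}(r)$ is constant on its orbits. It suffices to show that each $\sigma\ne1$ in $A_q$ fixes $O(e/m)$ points of $Z_q$. Choose $\tau\in A$ such that $\chi=\sigma\tau\varphi-\tau\varphi$ is nonzero. As $\chi$ vanishes at $q$, it is nonconstant.

Its lift $w=\sigma\tau\varphi'-\tau\varphi'$ vanishes at every point of $Z_q$ fixed by $\sigma$. The covering of $C^\circ$ defined by $M(w)$ is étale, and $w$ takes distinct values at its points above $q$. So $w$ vanishes at no more than $e/[M(w):M]$ points of $Z_q$. Together with (4), this proves (5).

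The Riemann–Hurwitz formula for $p$ reads $\sum_r(e-\#p^{-1}(r))=2e-2$. By (5),
$$\#\Delta+\sum_{r\notin\Delta}\Bigl(1-\frac1{a_r}\Bigr)\le2+O(1/m).\tag{6}$$
The left side is fixed, so it is at most $2$ once $m$ is large. This says that $C^\circ$ has nonnegative Euler characteristic.

Now $C^\circ$ has a nonconstant morphism $\varphi$ to $B$. So it is a multiplicative group if $B$ is one, and an elliptic curve if $B$ is one. Call it $B_0$. The left side of (6) equals $2$, and $\varphi$ is an isogeny followed by a translation. This proves a), with $t$ the generic point of $B_0$. Note that $u$ is $A$-invariant.

If $B_0$ is elliptic, then $A$ contains a nontrivial element with a fixed point, because $B_0/A=R$ is rational. We take that point as origin.

If $f$ is a polynomial, there is a single point $r_\infty\in R$ above $x=\infty$, and $p$ is totally ramified above it. If $r_\infty$ were not in $\Delta$, we could add $1/a_{r_\infty}$ to the left side of (6), which is impossible for large $m$. Hence $B_0=\mathbf G_m$, and the poles of $u$ form one $A$-orbit in $\{0,\infty\}$. If there is one pole, then $u\in\mathbf C[t]$ after possibly inverting $t$. If there are two, then $A$ contains a map $t\mapsto\lambda/t$, and $u\in\mathbf C[t+t^{-1}]$ after rescaling $t$. This proves b).

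Finally, let $M'\subset LM$ be generated over $M$ by the $\tau\varphi'$, $\tau\in A$. This field is $A$-stable. It defines a connected étale covering of $B_0$, that is, an isogeny. Put $E=M'^A$. The tower $k\subset L_0\subset E\subset L$ gives the decomposition $f=v\circ\ell\circ h$. An element of $A$ that fixes $\varphi$ fixes $L(\varphi)$, hence $\varphi'$. Thus $\varphi'$ is defined over $E(\varphi)$, which proves c). ∎

### 5. The reducibility theorem

We say that $F$ is *special* if $X$ is the closure of the image of a component of
$$\bigl\{(t_i)\in B_1\times\dots\times B_n\ \big|\ \psi_1(t_1)+\dots+\psi_n(t_n)=b\bigr\}\tag{7}$$
under a map $x_i=u_i(t_i)$. Here the $\psi_i:B_i\to B$ are isogenies of multiplicative groups or of elliptic curves, $b\in B(\mathbf C)$, and the $u_i$ are nonconstant rational functions. In the elliptic case, each $u_i$ is required to be invariant under a nontrivial group automorphism of $B_i$.

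We say that $F$ is *polynomially special* if one can take $B=\mathbf G_m$ and each $u_i$ in $\mathbf C[t]$ or $\mathbf C[t+t^{-1}]$. Binomials are polynomially special, and so is Cayley's cubic $x_1^2+x_2^2+x_3^2-x_1x_2x_3-4$.

THEOREM 5.1.– *Let $F$ be an irreducible polynomial involving $n\ge3$ variables.*

1) *The following conditions are equivalent:*

 a) *$F$ is not special;*

 b) *$\nu$ is bounded on the set of all substitutions;*

 c) *there is a finite set $\mathcal G$ of substitutions such that every substitution $f$ has a divisor $g\in\mathcal G$ with $\nu(g)=\nu(f)$.*

2) *The same equivalences hold for polynomial substitutions, with "polynomially special" in place of "special".*

3) *For every $F$, there are a finite set $\mathcal G$ and a constant $c$ with the following property. The form $F(f)$ is reducible if and only if $f$ has a divisor $g$, with $F(g)$ reducible, such that either $g\in\mathcal G$, or $g_i=v_i\circ\ell_i$ for all $i$, where $\deg v_i\le c$ and $\ell_i$ is a quotient of an isogeny.*

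**Proof.** Clearly c) implies b).

To show that b) implies a), suppose that $F$ is special. The chosen component of (7) is a translate of a connected subgroup of codimension one. Its inverse image under multiplication by $m$ has at least $m$ components.

Define $q_i:B_i\to\mathbf P^1$ as follows. In the elliptic case, it is the quotient by the automorphism that fixes $u_i$. In the multiplicative case, it is $t+t^{-1}$ if $u_i\in\mathbf C[t+t^{-1}]$, and $t$ otherwise. Then $\deg q_i\le6$, and $u_i\circ[m]=f_i\circ q_i$ for a rational function $f_i$. The images of the above components under $\prod q_i$ are components of $F(f)=0$. Hence $\nu(f)\ge m/6^n$. In the polynomially special case, the $f_i$ are polynomials. This proves that b) implies a), in both 1) and 2).

It remains to prove that a) implies c), and to prove 3). If $X$ is neither of multiplicative nor of elliptic type, then $\Gamma$ is open by Theorem 3.2. It contains a product $W=\prod W_i$ of open normal subgroups, and
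$$\Gamma\backslash G/H=\Gamma\backslash G/HW\tag{8}$$
for every $H$. Only finitely many groups $HW$ occur. They define the required set $\mathcal G$.

Suppose now that (1) holds with $B\ne\mathbf G_a$, and use the notation of §1. Choose an integer $c$ larger than $[G:U]\,[T:\kappa(U)]$, and larger than the constants of Lemma 4.1 for $\varphi_1,\dots,\varphi_n$. Choose open normal subgroups $W_i\subset G_i$ contained in $\kappa_i^{-1}(c!\,T)$, and put $W=\prod W_i$.

Let $f$ be a substitution, with fields $L_i$ and group $H$. For $\sigma\in G$, set
$$H^\sigma=\sigma H\sigma^{-1},\qquad T_\sigma=\kappa(H^\sigma\cap U),\qquad m_\sigma=[T:T_\sigma].$$

*Suppose first that $m_\sigma\le c$ for every $\sigma$.* Then $c!\,T\subset T_\sigma$, and Proposition 1.2 gives
$$W\subset\kappa^{-1}(T_\sigma)=(\Gamma\cap U)(H^\sigma\cap U)\subset\Gamma H^\sigma.$$
Hence $\sigma W=W\sigma\subset\Gamma\sigma H$ for every $\sigma$, and (8) holds again. So $f$ has a divisor $g$ with $\nu(g)=\nu(f)$ in a finite set independent of $f$.

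*Suppose next that $m_\sigma>c$ for some $\sigma$.* The open subgroup $T_\sigma$ defines an isogeny $B'\to B$ of degree $m_\sigma$. Since $\kappa_i(H_i^\sigma\cap U_i)\subset T_\sigma$, each $\varphi_i$ lifts to $B'$ over $(\sigma_iL_i)(\varphi_i)$. The field $\sigma_iL_i$ is generated by a root of $f_i(y)=x_i$, so Lemma 4.1 applies for every $i$.

By parts a) and b) of that lemma, we have $x_i=u_i(t_i)$, and (1) becomes an equation of the form (7). The point $(t_1,\dots,t_n)$ has transcendence degree $n-1$, so it is the generic point of a component of (7). Thus $F$ is special, and it is polynomially special if $f$ is polynomial. Under a), this second case therefore cannot occur, which proves 1) and 2).

For 3), we stay in the second case. Part c) of the lemma gives a divisor $g=(v_i\circ\ell_i)$ of $f$ whose group $H'\supset H^\sigma$ satisfies $\kappa(H'\cap U)=T_\sigma$. Suppose that $F(g)$ is irreducible, so that $G=\Gamma H'$. Then $G$ is covered by at most $[G:U]^2$ two-sided translates of the subgroup
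$$(\Gamma\cap U)(H'\cap U)=\kappa^{-1}(T_\sigma).$$
This subgroup has index $[G:U]\,[\kappa(U):T_\sigma]$ in $G$. Comparing Haar measures gives $[\kappa(U):T_\sigma]\le[G:U]$, hence $m_\sigma\le c$, a contradiction. So $F(g)$ is reducible. This proves one implication in 3), and the other is obvious. ∎

Under the hypothesis of Theorem 3.2, the finite set can be described in terms of $F$.

COROLLARY 5.2.– *If $X$ is neither of multiplicative nor of elliptic type, every substitution $f$ has a divisor $g$ with $\nu(g)=\nu(f)\le 2D$, such that each $g_i$ has degree at most $(2D)!$ and is unramified above the ordinary points of $S_i$.*

**Proof.** In (8), take for $W_i$ the kernel of the action of $G_i$ on $G/\Gamma$. It has index at most $(2D)!$. It is the largest normal subgroup of $G_i$ contained in $\Gamma$, so by Lemma 1.1 it contains all inertia groups above ordinary points. ∎

*Remark* 5.3.– If each $S_i=\mathbf P^1$ has at most one point that is not ordinary, Lemma 1.1 gives $\Gamma=G$, and $F(f)$ is always irreducible. This applies to $x_1+x_2+x_3$. It also applies to the Markoff polynomial $x_1^2+x_2^2+x_3^2-3x_1x_2x_3$.

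### 6. Conclusion

Can $2D$ be replaced by $D$ in Theorem 3.2? By Example 3.3, that bound would be exact. The proof of Proposition 2.1 gives $N\le d_1d_2$ whenever two general slices share at least two free $\Sigma$-orbits, so only the case of a single orbit is in doubt.

One may also ask for a polynomial bound when $X$ has higher codimension and dominates every product of two factors. Parallel slices then need not meet, and the argument of §2 no longer applies.
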